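# Decompressing Lempel–Ziv in Optimal Time and Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an LZ77 parse with $z$ phrases of a string of length $n$ over an alphabet of size $\sigma$, we output the string from left to right in $O(z+n/\log_\sigma n)$ time using $O(z)$ words. The algorithm is deterministic, works for every alphabet, and allows phrases to overlap their sources. This settles the three problems left open by Bille, Ettienne, Gagie, Gørtz and Prezza. We also improve both of their trade-offs for extracting substrings, and we decompress any bidirectional macro scheme in $O(n)$ time and space linear in its size.

## 1. Introduction

A *macro scheme* [8] for a string $S[0..n-1]$ partitions the positions into $z$ intervals called *phrases*. A phrase is either a *literal*, which is one position with its letter, or a *copy* $P$ with a *shift* $d$ such that $P+d\subseteq[0,n)$. For $x$ in such a copy put $\varphi(x)=x+d$. We require that $S[x]=S[\varphi(x)]$ and that iterating $\varphi$ from any position reaches a literal. An *LZ77 parse* is a macro scheme whose shifts are all negative. It need not be greedy, and $P$ may overlap its source $P+d$.

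We are given the scheme and a stream of $s$ position pairs, specifying substrings of total length $\ell$. We must write these substrings, in order, to a write-only stream. *Decompression* is the case $s=1$, $\ell=n$.

We use a word RAM with multiplication and division and word size $w\ge\log(n+\sigma)$, where $\sigma\ge2$. Constants depending only on $w$ and $\sigma$ are given. A word holds $\beta=\lfloor w/\lceil\log\sigma\rceil\rfloor$ letters, which can be output in one step. For $w=\Theta(\log n)$ we have $\beta=\Theta(\log_\sigma n)$.

### Previous results

To our knowledge, the best previous bounds are those of Bille, Ettienne, Gagie, Gørtz and Prezza [1]. For LZ77 parses without overlaps, they extract substrings in

- $O(\ell\log^\delta\sigma+(s+z)\log(n/z))$ time and $O(z\log^{1-\delta}\sigma)$ words, for $0\le\delta\le1$; or
- $O((\ell/t+s+z)\log(n/z))$ time and $O(z\log t)$ words, for $2\le t\le\log(n/z)$.

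For decompression, the bounds compare as follows.

| | Time | Words |
|---|---|---|
| Conversion to a grammar [2, 3] | $O(n)$ | $O(z\log(n/z))$ |
| Bille et al. [1] | $O(n\log^\delta\sigma)$ | $O(z\log^{1-\delta}\sigma)$ |
| Bille et al. [1] | $O(n)$ | $O(z\log\log(n/z))$ |
| **Theorem 1** | $O(z+n/\log_\sigma n)$ | $O(z)$ |

The paper [1] leaves three problems open: linear time together with linear space on general alphabets, optimal word-packed time, and overlapping phrases. Puglisi and Rossi [4] engineered its method.

Extraction in linear space is known for the more restrictive LZ-End parses [5, 6]. However, LZ-End parses and grammars can be $\Omega(\log n)$ times larger than LZ77 parses [7], so converting to them does not give $O(z)$ space. Macro schemes can in turn be $\Omega(\log n)$ times smaller than LZ77 parses [9]. Their standard linear-time decoder stores the whole string.

### New results

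Both algorithms below are deterministic, and their bounds are worst-case.

**Theorem 1.** Given an LZ77 parse with $z$ phrases, overlaps allowed, we can output any $s$ substrings of total length $\ell$ using $O(z)$ words and time
$$O\!\left(\frac{\ell}{\beta}+(s+z)\log\Big(2+\frac{n}{z\beta}\Big)\right).$$
In particular, we can decompress $S$ in $O(z+n/\beta)$ time and $O(z)$ words.

The decompression time is optimal, since it is the time needed to read the input and write the output.

**Theorem 2.** Given any macro scheme with $z$ phrases, we can decompress $S$ in $O(n)$ time and $O(z)$ words. More generally, for every power of two $\kappa\le\beta$ and within $O(z)$ words, decompression takes $O(n/\kappa+z\log 2\kappa)$ time, and extracting substrings takes time
$$O\!\left(\frac{\ell}{\kappa}+z\log2\kappa+(s+z)\log\Big(2+\frac{n}{z\kappa}\Big)\log\log(z+4)\right).$$

Our algorithms process substrings in batches. They do not give online random access in $O(z)$ words, which remains open [6].

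### Method and credit

For each scale $k$ we define a table of $O(z)$ pointers that lets us replace a batch of substrings of length $k$ by substrings of length $k/2$. Streaming requires going up and down the scales many times, but we have room for only $O(1)$ tables. The main new step, Lemma 5, shows that passing to the next smaller table can be undone in linear time. The information needed for this fits in $O(z)$ words *summed over all small scales*.

Several ingredients come from earlier work:

- Following substrings to phrase boundaries is the winding of Farach and Thorup [10]. Our function $\operatorname{home}$ is essentially the function $\mathsf{pre}$ of Kempa and Saha [5].
- Batching, and keeping only the contexts of boundaries, are from [1]. Using one pointer table per scale follows block trees [11].
- Boneh and Gawrychowski [6] use, for LZ-End, the fact that at a fixed scale a phrase has only one relevant successor.
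- Our halving step resembles Rauzy induction and the orbit-counting algorithm of [12]. Undoing steps from a recorded history goes back to Bennett [13].

We use two published algorithms as black boxes.

- **Gabow–Tarjan [14].** In a fixed rooted tree with $m$ nodes, all initially marked, any $O(m)$ operations "unmark a non-root node" and "find the nearest marked ancestor" take $O(m)$ total time and space.
- **Han [15].** One can sort $m$ integers deterministically in $O(m\log\log m)$ time and $O(m)$ words.

## 2. Windows and tables

All intervals consist of integers. Positions in $[0,n)$ are *real*. We add two sentinel phrases $(-\infty,-1]$ and $[n,\infty)$, which are not copies.

A *scale* is a power of two. It is *small* if it is at most $2w^3$. For a scale $k$, a *$k$-window* is an interval $[x,x+k]$; note that it has $k+1$ positions. A window is *free* if it lies inside one copy phrase, and *stuck* otherwise. The map $\varphi$ translates a free window. Applying $\varphi$ to $W$ for as long as it is free ends at a stuck window, denoted $\operatorname{home}(W)$.

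Two facts are immediate.

**(W1)** Let $\operatorname{home}(W)=W+D$. An iterate of $\varphi$ maps every real $a\in W$ to $a+D$, so $S[a]=S[a+D]$. Every window $J\subseteq W$ satisfies $\operatorname{home}(J)=\operatorname{home}(J+D)$.

**(W2)** Every real position of a stuck $k$-window is among the first $k$ or the last $k$ positions of its phrase.

We only store windows that contain a real position. If such a window is stuck, the phrase containing its first position ends inside it. We store the index of that phrase and the distance to its end. This takes $O(\log 2z+\log k)$ bits.

Put $\operatorname{sort}(k)=z$ if $k$ is small, and $\operatorname{sort}(k)=z\log\log(z+4)$ otherwise.

**Lemma 3.** In $O(\operatorname{sort}(k))$ time and $O(z)$ words we can

- (a) sort $O(z)$ integers of absolute value $(2zk)^{O(1)}$;
- (b) find the phrases containing $O(z)$ positions, if each is given with a phrase endpoint at distance $O(k)$.

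*Proof.* (a) If $k$ is not small, use Han's algorithm. If $k$ is small and $z\ge w$, use radix sort with base $z$.

If $k$ is small and $z<w$, the keys have $O(\log w)$ bits. Use $O(1)$ passes of radix sort with base $\Theta(\sqrt w)$. The counters of one pass have $O(\log w)$ bits each and together fit in $O(1)$ words. They can be cleared in constant time, and their prefix sums take one multiplication.

(b) Delete the middle of each long phrase, keeping $ck$ positions at each end for a large enough constant $c$. After one scan of the phrases, each given position has an order-preserving coordinate of absolute value $O(zk)$, computable from its endpoint. Sort these coordinates and merge them with the phrase list. ∎

A phrase $[u,v]$ has two *ports*. At scale $k$, its *start port* has *anchor* $u$ and *arm* $[u,u+k]$. Its *end port* has anchor $v$ and arm $[v-k,v]$. An arm may extend beyond its phrase. A sentinel has only its finite port, so there are $m=2z+2$ ports, numbered from left to right.

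A port is *active* if its phrase is a copy. For an active port $e$ with arm $A_e$ and shift $d_e$, define
$$T_k[e]=\operatorname{home}(A_e+d_e).$$
The table $T_k$ takes $O(z)$ words. From (W1) we get:

**(T)** Let $J$ be a position or window inside both $A_e$ and the phrase of $e$. One or more applications of $\varphi$ translate $J$ to the same offset in $T_k[e]$. If $J$ is a window, this does not change its home.

If all phrases have at most $k$ positions, then every $k$-window is stuck and $n\le zk$. In that case Lemma 3(a) gives $T_k$, and the stored form of any $O(z)$ further $k$-windows, in $O(\operatorname{sort}(k))$ time. We call this a *trivial start*.

## 3. Halving the scale

In this section and the next, $k=2h$ and $H_e=T_k[e]$.

Let $H$ be a stuck $k$-window, and let $Q=[u,v]$ be the phrase containing its midpoint. Define $\operatorname{port}(H)$ to be the start port of $Q$ if $u>\min H$. Otherwise $v<\max H$, and we take the end port. In both cases the anchor lies in $H$, and the arm contains $H\cap Q$.

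Every $h$-window inside $H$ contains the midpoint. Hence **every free $h$-window inside $H$ lies in $Q$ and in the arm of $\operatorname{port}(H)$.**

For active $e$ put $p(e)=\operatorname{port}(H_e)$. Let $F$ be the graph on all ports with edges $e\to p(e)$. Each weak component of $F$ is a rooted tree or has exactly one cycle.

A *state* is a pair $(e,o)$ with $e$ active and $0\le o\le h$. It represents the $h$-window starting at $\min H_e+o$, and it is free or stuck according to that window. A free state *moves* as follows:
$$(e,o)\longmapsto(p(e),\,o+\Delta_e),\qquad \Delta_e=\min H_e-\min A_{p(e)}.$$
By (T), a move preserves the home and applies $\varphi$ at least once. So the *run* of moves from any state ends at a stuck state, which represents the home of the initial window.

Put $o_e=0$ for a start port and $o_e=h$ for an end port. By (W1), the run from $(e,o_e)$ ends at the window $T_h[e]$.

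**Lemma 4 (halving).** Suppose we are given $T_k$ and $O(z)$ $h$-windows, each with a stuck $k$-window containing it. We can compute their homes and the table $T_h$ in $O(\operatorname{sort}(k))$ time and $O(z)$ words. We also obtain the last state and the number of moves of the run from each $(e,o_e)$.

*Proof.* Compute $F$, and the ports of the given $k$-windows, by Lemma 3(b). Each given $h$-window is either stuck or becomes a state by (T). It remains to finish $O(z)$ runs.

For each $e$, the offsets $o$ for which $(e,o)$ is free form an interval $[a_e,b_e]$, possibly empty. Choose one port on each cycle and delete its outgoing edge. This leaves a forest. We first advance every run until it stops or reaches a root.

Let $C(e)$ be the sum of $\Delta$ over the edges from $e$ to its root. The value $X=o+C(e)$ is unchanged by moves in the forest. So we need the nearest ancestor $g$ of $e$, including $e$ itself, that is a root, has an empty interval, or satisfies
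$$X<a_g+C(g)\quad\text{or}\quad X>b_g+C(g).$$

Treat the two inequalities separately, keeping roots and nodes with empty intervals always marked. For the first, sort the values $X$ and the thresholds $a_g+C(g)$, all of absolute value $O(zk)$. Process the queries by increasing $X$, and unmark $g$ once its threshold is at most $X$. Gabow–Tarjan answers all queries in $O(z)$ time. The second inequality is symmetric. Take the deeper of the two answers.

Now consider a run that has reached a cycle root $r$. The offsets at $r$ that survive a complete lap form an interval $I_r$, since they are an intersection of translated intervals. A lap adds a fixed number to the offset. Both the interval and this number are computed by one traversal of the cycle.

If $I_r$ is nonempty, the number is nonzero, because every run ends. One division therefore skips all complete laps. The run then stops at $r$ or before its next return to $r$. One move and a second use of the forest procedure finish it.

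Depths and lap counts give the numbers of moves. Lemma 3(b) puts the answers in stored form. ∎

## 4. Undoing a halving

**Lemma 5.** Let $\tau$ be a small scale. Starting from $T_\tau$, we can maintain the table of a current scale between $1$ and $\tau$ in $O(z)$ words, so that both halving and doubling the scale take $O(z)$ time.

*Proof.* When passing from $T_k$ to $T_h$, we push a *record* on a stack of bits. To return, we pop the record and reconstruct $T_k$ from it and $T_h$.

**Runs.** For active $e$, let the run from $(e,o_e)$ visit the ports $e=e_0,e_1,\dots,e_t$. Put
$$q(e)=e_{t+1}=p(e_t).$$
The window $H_{e_t}$ contains both $T_h[e]$ and the anchor of $q(e)$, and it meets at most $k+1$ phrases. So $q(e)$ is determined by $T_h[e]$ and $O(\log k)$ further bits.

**Twins.** Two active ports are *$k$-twins* if both are start ports or both are end ports, and their entries in $T_k$ are equal. Such ports have the same sequence $e_1,\dots,e_{t+1}$, and they are also $h$-twins. Let $c_k$ be the number of classes of $k$-twins. Then $c_h\le c_k\le2z$.

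The smallest port in a class is its *leader*. We find the classes by sorting.

We keep one array $\mathit{twin}$, shared by all scales. The first time $e$ is not a leader, we set $\mathit{twin}[e]$ to its leader, and we never change it. This happens at the largest scale at which $e$ is not a leader. Thus, at every scale where $e$ is not a leader, $\mathit{twin}[e]$ is a twin of $e$ with a smaller number.

**Clusters.** We choose a set $R$ of at most $2m/k^2$ ports such that each weak component of $F-R$ has at most $k^2$ ports. To find it, consider each component of $F$ with more than $k^2$ ports. Remove one port of its cycle, if it has one. Then scan the remaining forest bottom-up, removing a port whenever the subtree still attached to it has more than $k^2$ ports.

Call the components of $F-R$ *clusters*. An active port $e$ is *far* if one of $e_1,\dots,e_{t+1}$ is in $R$, and *near* otherwise. Twins at scale $k$ are both far or both near. If $e$ is near, then $p(e)$ and $q(e)$ are in the same cluster.

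We find the far ports in $O(z)$ time by comparing $t$ with the distance in $F$ from $p(e)$ to $R$.

**Claim A.** The number of far leaders at scale $k$ is at most $c_k-c_h+O(z/k)$.

Suppose $e_i\in R$ with $1\le i\le t+1$. The state of the run at $e_{i-1}$ represents an $h$-window inside $H_{e_{i-1}}$, and $H_{e_{i-1}}$ contains the anchor of $e_i$. So $T_h[e]$ is the home of an $h$-window that starts within distance $k$ of an anchor of $R$.

There are at most $(2k+1)|R|$ such windows. Therefore the number $x$ of $h$-classes containing a far port is $O(z/k)$. Each of the other $c_h-x$ classes contains at least one near $k$-class. This leaves at most $c_k-c_h+x$ far $k$-classes, proving Claim A.

The decoder will have to recover the clusters without knowing $F$. Define an undirected graph $G$ on the ports outside $R$. Each active $e\notin R$ contributes

- the edge $\{e,q(e)\}$ if $e$ is near;
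- the edge $\{e,p(e)\}$ if $e$ is far and $p(e)\notin R$.

Every edge of $G$ lies within a cluster. Call a port *medium* if its phrase $[u,v]$ satisfies $h\le v-u<k$, and let $\mu_k$ be the number of medium ports. Each port is medium at no more than one scale.

**Claim B.** Adding at most $\mu_k$ edges to $G$ makes its components exactly the clusters.

In a cluster without a cycle, every port except the root has a $G$-edge to a proper ancestor in the cluster. So $G$ connects the cluster.

Consider a cluster with a cycle $Z$. No edge of $F$ leaves it, so all its ports are active and near. Its $G$-components therefore correspond to the cycles of the map $q$. These *$q$-cycles* are disjoint subsets of $Z$. It suffices to show that at most one of them contains no medium port.

Suppose first that some port $f\in Z$ has a phrase with $v-u<h$. This phrase contains no $h$-window, so no move enters $f$. Hence no step of $q$ jumps over $f$. Every $q$-cycle goes around $Z$ and must contain $f$, so there is only one.

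Now suppose that all phrases on $Z$ have $v-u\ge h$. We extend the move rule to stuck states on $Z$. Take a state $(e,o)$ with window $[x,x+h]$. Let $f=p(e)$ have phrase $[u,v]$, and let $x^*$ be the point of $[u,v-h]$ closest to $x$. The window $[x^*,x^*+h]$ lies in $A_f$, so we can define
$$\Psi(e,o)=(f,\;x^*-\min A_f).$$
On free states, $\Psi$ is the ordinary move. It has two further properties.

1. *If $(e,o)$ is stuck and $f$ is not medium, then $\Psi(e,o)=(f,o_f)$.* If $f$ is a start port, then $v\ge u+k>\max H_e$. So the window can only stick out of the phrase on the left, and $x^*=u$. If $f$ is an end port, then $u\le\min H_e$. So the window sticks out on the right, and $x^*=v-h$.

2. *For two distinct states at the same port, $\Psi$ does not increase the distance between their offsets. It strictly decreases the distance if either state is stuck.* Indeed, projection onto an interval never increases distances, and it brings two distinct points strictly closer whenever it moves one of them.

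By property 1, a $q$-cycle without medium ports gives a periodic orbit of $\Psi$ containing a stuck state. The orbit determines the $q$-cycle, as the set of ports entered from stuck states.

Two such $q$-cycles would thus give two disjoint periodic orbits. Take one state from each at the same port, and follow both for a common period. The distance between their offsets returns to its initial value, which contradicts property 2. This proves Claim B.

**The record.** It consists of four parts.

1. For each port, three flags: whether it is in $R$, whether it is far, and whether it is a leader at scale $k$.
2. For each far leader $e$, the entry $H_e$.
3. For each near port $e$, three fields of $O(\log k)$ bits:
   - $q(e)$, relative to $T_h[e]$;
   - the rank of $p(e)$ in its cluster, ordered by port number;
   - the offset of the anchor of $p(e)$ in $H_e$.
4. The extra edges of Claim B.

We append the numbers of items in parts 2–4. This takes $O(\log 2z)$ bits and determines the length of the record. By Lemma 4, and by a graph search for part 4, the record is built in $O(z)$ time.

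**Decoding.** Scan the far ports in increasing order, reading $H_e$ from part 2 or copying it from $\mathit{twin}[e]$. Compute $p(e)$ for these ports by Lemma 3(b). Recover $q(e)$ for the near ports.

We now know $G$. Adding the extra edges and finding components gives the clusters, and one scan of the ports lists each cluster in order. For a near port $e$, the cluster of $q(e)$ and the stored rank identify $p(e)$. The stored offset then gives $H_e$, and Lemma 3(b) puts it in stored form. All of this takes $O(z)$ time.

**Space.** The stack holds at most one record per scale. By Claims A and B, its size in bits is
$$\sum_{k=2,4,\dots,\tau}O\Big(z\log k+w\big(z/k+c_k-c_{k/2}+\mu_k\big)\Big)=O(z\log^2\tau+zw).$$
Here the terms $z/k$ are geometric, the terms $c_k-c_{k/2}$ telescope, and $\sum_k\mu_k\le m$. Since $\log\tau=O(\log w)$, the total is $O(zw)$ bits. ∎

## 5. Streaming at small scales

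Let $S_k$ be the subsequence of $S$ that keeps the first $k$ and the last $k$ positions of each phrase. For $k\le\beta$ it fits in $O(z)$ words, together with the place where each phrase begins in it. By (W2), the letters of any stuck $k$-window can then be read from it in constant time.

**Lemma 6.** Let $\kappa\le\beta$ be a scale. From $T_\kappa$ we can build $S_\kappa$ in $O(z)$ words. The time is $O(z)$ for an LZ77 parse and $O(z\log2\kappa)$ for any macro scheme.

*Proof.* Split the kept positions of each copy phrase into at most two pieces, each of length at most $\kappa$ and inside one arm. By (T) and (W2), each piece is a copy of a known substring of $S_\kappa$.

For LZ77, this substring starts to the left of the piece, so we decode from left to right. Each piece takes $O(1)$ word operations. If a piece overlaps its source, we replicate its period by one multiplication with a number $(2^{rb}-1)/(2^b-1)$, where $b$ is the period in bits and $rb=O(w)$.

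For a general scheme, use Lemma 5 to descend to scale $1$. There, (T) and (W2) give each endpoint of a copy phrase a pointer to an endpoint later on its $\varphi$-orbit. These pointers form a forest rooted at literals, so we get $S_1$ in $O(z)$ time.

Now ascend. At scale $2h$, use Lemma 4 to find the homes of the two halves of each $T_{2h}[e]$, ignoring halves with no real position. Read their letters from $S_h$. By (T) these give all pieces of $S_{2h}$, in $O(z)$ time per scale. ∎

A *task of scale $k$* is a stuck window $[x,x+k]$ with a length $1\le\lambda\le k$, such that $[x,x+\lambda)$ is real. It asks us to output $S[x..x+\lambda-1]$. It is *full* if $\lambda=k$ and *partial* otherwise.

To *split* a task of scale $2h$, replace it by $\operatorname{home}([x,x+h])$ with length $\min(\lambda,h)$. If $\lambda>h$, follow this with $\operatorname{home}([x+h,x+2h])$ with length $\lambda-h$. By (W1) the output is unchanged.

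**Lemma 7.** Let $\kappa\le\tau$ be small scales with $\kappa\le\beta$. Given $T_\tau$, $S_\kappa$, and a list of $O(z)$ tasks of scale $\tau$ and total length $L$, we can output them in order in $O(L/\kappa+z\log(2\tau/\kappa))$ time and $O(z)$ words.

*Proof.* Keep the tasks on a stack in output order, with the first on top. For $k=\kappa2^i$ set
$$\Lambda_k=z\kappa\,2^{\lfloor i/2\rfloor}.$$
Call $\mathrm{Emit}(\tau)$, defined as follows.

$\mathrm{Emit}(\kappa)$ pops and outputs all tasks of scale $\kappa$, using $S_\kappa$.

For $k>\kappa$, $\mathrm{Emit}(k)$ repeats the following *round* while the top task has scale $k$.

1. Pop tasks of scale $k$ until their total length reaches $\Lambda_k$ or none remain.
2. Split them using Lemma 4, and push the results, preserving the output order.
3. Halve the scale, call $\mathrm{Emit}(k/2)$, and double the scale, using Lemma 5.

The output is correct because splitting preserves it. The only state needed for the recursion is the current scale.

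*Space.* Splitting a full task gives no partial task, and splitting a partial task gives at most one. So the whole stack always holds $O(z)$ partial tasks.

The tasks of a scale $k=\kappa2^i<\tau$ on the stack come from a single round at scale $2k$. Their total length is less than $\Lambda_{2k}+2k$, so only $O(z2^{-i/2}+1)$ of them are full. Thus each round handles $O(z)$ tasks, and the stack holds $O(z+\log\tau)$ tasks.

Each task takes $O(\log2z+\log\tau)$ bits. Since $\log\tau=O(\log w)$, the stack takes $O(zw)$ bits.

*Time.* A round costs $O(z)$, including any output that immediately follows it. Let $N_k$ be the number of rounds at scale $k$. Within one call, every round but the last consumes length at least $\Lambda_k$. Hence
$$N_\tau\le L/\Lambda_\tau+1,\qquad N_k\le L/\Lambda_k+N_{2k}\quad(\kappa<k<\tau).$$
With $I=\log(\tau/\kappa)$, summing gives
$$\sum_kN_k\le I+\sum_{i=1}^{I}\frac{iL}{z\kappa2^{\lfloor i/2\rfloor}}=I+O\!\Big(\frac{L}{z\kappa}\Big).\qquad∎$$

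## 6. Large scales for LZ77

At large scales, Lemma 4 pays an extra factor for sorting. For LZ77 we avoid this by computing the homes of conveniently chosen windows instead of prescribed ones. The outcome plays the role of the context parse of [1], but it allows overlaps and uses no mergeable dictionary.

**Lemma 8.** Let $4\le\tau\le K$ be scales. Suppose we have an LZ77 parse in which every real multiple of $K$ starts a phrase, and $O(z)$ query substrings of length at most $\tau/2$. In $O(z\log(2K/\tau))$ time and $O(z)$ words we can compute

- an LZ77 parse of a string $S'$ with $\Theta(z)$ phrases, each of length at most $\tau$; and
- an occurrence in $S'$ of each query substring.

*Proof.* For $k\ge4$, a *$k$-sample* is a pair $(x,y)$ with $x$ real and $\operatorname{home}([x,x+k])=[y,y+k]$. Since shifts are negative, $0\le y\le x$. The sample *serves* the positions in $[x,x+k/4)$.

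Suppose some samples serve $O(1)$ intervals of total length $O(k)$. An inclusion-minimal subset serving these intervals has $O(1)$ members, because no position is served by three of them. We *prune* to such a subset after every update, so the constants below do not grow.

The *probes* are the two endpoints of each source and the first position of each query. For $k=K,K/2,\dots,\tau$ we maintain:

> **Invariant.** For each probe, we have $O(1)$ $k$-samples serving all real positions within distance $3k$ of it.

At scale $K$ all windows are stuck, so samples $(x,x)$ at spacing $K/4$ suffice.

**Addressing.** A *$k$-cell* is a nonempty set $[ik,(i+1)k)\cap[0,n)$. It is *relevant* if it or an adjacent cell contains a phrase endpoint. The $O(z)$ relevant cells can be listed in order in $O(z)$ time. The real positions of a stuck $k$-window lie in relevant cells. Each sample $(x,y)$ carries a pointer to the cell containing $y$. At scale $K$ all cells are relevant, so this pointer is an array index.

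We now pass from scale $2h$ to scale $h\ge4$ in $O(z)$ time. Call a phrase $[u,v]$ *long* if $v-u\ge h$. By merging sorted lists, link each relevant $2h$-cell to the $O(1)$ long phrases and relevant $h$-cells that meet it or the next $2h$-cell. Also link each copy phrase $[u,v]$ to the $h$-cell containing $u-1$. These links make every lookup below, and every new cell pointer, take constant time.

The *fringe* of a long phrase $[u,v]$ is the set of $a\in[u,v-h]$ with $a\le u+h$ or $a\ge v-2h$. For each long phrase we will store $O(1)$ $h$-samples serving its fringe.

**Transfer.** *Let $I$ be a real interval within distance $3h$ of a probe. Suppose that all fringe positions up to $\max I$ are already served by the samples of their phrases. Then we can find $O(1)$ $h$-samples serving $I$ in constant time.*

Position $0$ is a literal, so $(0,0)$ is a sample. It serves all $a\in I$ with $a<h/4$.

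For any other $a\in I$, the invariant gives a $2h$-sample $(x,y)$ serving $a-h/4$. Then $h/4\le a-x<3h/4$. Put $a'=y+(a-x)\le a$. The window $[a',a'+h]$ lies in the stuck window $[y,y+2h]$. By Section 3, either it is stuck or $a'$ is in the fringe of the phrase containing $y+h$.

In the fringe case, a stored sample of that phrase serves $a'$. For the stuck case, the real starts of stuck $h$-windows in $[y,y+h]$ form at most two intervals. We serve each with samples $(b,b)$ at spacing $h/4$, beginning at its left end.

If $(b,c)$ serves $a'$, then $b\in[y,y+h]$. By (W1), $(b-y+x,\,c)$ is an $h$-sample, and it serves $a$. There are only $O(1)$ combinations of $(x,y)$ and $(b,c)$ over all of $I$, so we can generate them all. This proves Transfer.

**Serving the fringes.** Process the long phrases from left to right. Consider $[u,v]$ with shift $-\delta$. The pair $(u-1,u-1)$ is an $h$-sample, since its window crosses a phrase boundary.

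*Case $\delta\le h/4$.* Every $x\in[u-1,v-h]$ with $x\equiv u-1\pmod\delta$ gives a sample $(x,u-1)$. Starting from $u-1$, consider those at spacing $\delta\lfloor h/(4\delta)\rfloor$, which is between $h/8$ and $h/4$. They serve all of $[u,v-h]$. We generate only the $O(1)$ that serve fringe positions.

*Case $\delta>h/4$.* Cut the fringe into $O(1)$ intervals of at most $h/4$ positions, and process them from left to right. For such an interval $I$, the interval $I-\delta$ lies strictly to the left of $I$ and within distance $2h$ of a probe. So Transfer gives samples serving $I-\delta$.

Let $a\in I$ be a position not served by $(u-1,u-1)$, and let $(x,y)$ serve $a-\delta$. Then $u\le x+\delta\le a\le v-h$. The $h$-window at $x+\delta$ is therefore free and maps to the one at $x$. So $(x+\delta,y)$ is a sample serving $a$.

Once all fringes are served, applying Transfer around each probe establishes the invariant at scale $h$.

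**Building $S'$.** Let $S'$ keep exactly the positions in relevant $\tau$-cells. Each kept position is within distance $2\tau$ of an endpoint of its own phrase.

Consider a kept position $a$ in a copy with shift $-\delta$. Then $a-\delta$ is served by a sample $(x,y)$ of one of the two probes of that copy, and
$$S[a]=S[a-\delta-x+y].$$
The position on the right is smaller than $a$. It lies in the stuck window $[y,y+\tau]$, whose real positions are all kept. The $O(1)$ samples therefore cut the kept part of the phrase into $O(1)$ pieces of length at most $\tau/4$, each copied from the left in $S'$. Literals are kept as they are.

Finally, a query whose first position is served by $(x,y)$ lies inside $[x,x+\tau]$. It occurs at the same offset in $[y,y+\tau]$, and hence in $S'$. The cell pointers give all coordinates in $S'$ in constant time each. ∎

## 7. Proofs of the theorems

Fix a scale $\kappa\le\beta$. Let $K$ be the least scale that is at least $\max(n/z,4\kappa)$. Cut the phrases at all multiples of $K$. This at most doubles their number and does not change $\varphi$. We have
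$$\log(K/\kappa)=\Theta\big(\log(2+n/(z\kappa))\big),\qquad z\log(K/\kappa)=O(z+n/\kappa).\tag{1}$$

Let $\tau$ be the smaller of $K$ and the least scale that is at least $w^3$. Then $\tau$ is small and $\tau\ge4\kappa$.

As the queries arrive, cut them into pieces of length at most $\tau/2$, and process the pieces in order in batches of $z$. There are $O(1+(s+\ell/\tau)/z)$ batches, and they reuse the same $O(z)$ words.

**Proof of Theorem 1.** Take the largest scale $\kappa\le\beta$. For each batch, do the following.

1. Apply Lemma 8 to obtain $S'$ and the occurrences of the pieces in it.
2. Make a trivial start on $S'$ at scale $\tau$. This gives its table and turns the pieces into tasks.
3. Descend to scale $\kappa$, build $S'_\kappa$ by Lemma 6, and return to scale $\tau$.
4. Output the tasks by Lemma 7.

A batch of total length $L$ costs $O(L/\kappa+z\log(K/\kappa))$. The total time is
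$$O\big(\ell/\kappa+(s+z+\ell/\tau)\log(K/\kappa)\big).$$
If $\tau=K$, then $(\ell/\tau)\log(K/\kappa)\le\ell/\kappa$. Otherwise $\tau\ge w^3$ and $\log K=O(w)$, so this term is again $O(\ell/\kappa)$. Both statements of the theorem now follow from (1). ∎

**Proof of Theorem 2.** Make a trivial start at scale $K$, descend to scale $\kappa$ by Lemma 4, and build $S_\kappa$ by Lemma 6. This is done once, in $O(\operatorname{sort}(K)\log(K/\kappa)+z\log2\kappa)$ time.

For each batch, make a new trivial start at scale $K$, with one task per piece. Use Lemma 4 to split the tasks and halve the table until the scale is $\tau$. The number of tasks does not grow, because their lengths are at most $\tau/2$. Then apply Lemma 7.

With $\rho=\operatorname{sort}(K)/z$, the total time is
$$O\big(\ell/\kappa+z\log2\kappa+(s+z+\ell/\tau)\,\rho\log(K/\kappa)\big).$$

If $\tau=K$, then $K$ is small and $\rho=1$. Both bounds follow as in Theorem 1.

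If $\tau<K$, then $\rho\log(K/\kappa)=O(w^2)$ and $\tau\ge w^3$. So the term with $\ell/\tau$ is $O(\ell/\kappa)$, which gives the bound for substrings. In this case we also have $n/z>K/2\ge w^3$. For $s=1$, the remaining term is therefore $O(zw^2)=O(n/\kappa)$, which gives the bound for decompression.

Taking $\kappa=1$ gives $O(n)$ time. ∎
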